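# Hardness of directed spanner approximation in CONGEST by one union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel and Dory proved that, for $k\ge5$ and $1\le\alpha\le n/100$, every randomized $\alpha$-approximation algorithm for the minimum directed $k$-spanner needs $\Omega(\sqrt n/(\sqrt\alpha\log n))$ rounds in the CONGEST model. Their proof rests on the randomized communication lower bound for set disjointness. We give a self-contained proof of the full theorem in under a page. It plants random compulsory arcs in one fixed graph and applies a union bound. With more copies of the same gadget, the argument improves the randomized bound to $\tilde\Omega(n/\sqrt\alpha)$ for $\alpha\le cn/\log n$, and gives a polynomial bound for stretch 3 and 4.

## 1. Introduction

### The problem

A *$k$-spanner* of a digraph $G$ is a set $H$ of its arcs that contains, for every arc $(x,y)$ of $G$, a directed path from $x$ to $y$ of length at most $k$. Let $\mathrm{OPT}$ be the minimum size of a $k$-spanner.

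We use the model of [CD]. The network is the underlying undirected graph of $G$, which is connected and has $n$ vertices. Each vertex initially knows $n$, its identifier, its incident arcs and its neighbours' identifiers. In each round, one message of $B=O(\log n)$ bits crosses each arc in each direction. Silence and shorter messages are encoded within these $B$ bits. After $T$ rounds each vertex outputs some of its incident arcs, and $H$ is the union of the outputs.

An algorithm is an *$\alpha$-approximation* if, on every input, with probability at least $2/3$, the set $H$ is a $k$-spanner with $|H|\le\alpha\,\mathrm{OPT}$. Shared randomness is allowed. Throughout, $n$ is sufficiently large, logarithms are to base 2, and implied constants do not depend on $k$ or $\alpha$.

### Previous results

The main theorem of Censor-Hillel and Dory is the following.

**Theorem 1** ([CD, Theorem 1.1]). *For $k\ge5$ and $1\le\alpha\le n/100$, every (possibly randomized) $\alpha$-approximation algorithm for the directed $k$-spanner problem in CONGEST takes*
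$$\Omega\!\left(\frac{\sqrt n}{\sqrt\alpha\,\log n}\right)$$
*rounds.*

Their proof encodes two players' inputs in a graph whose blocks are sized according to $\alpha$. It then invokes the linear randomized lower bound for set disjointness [KS, R], which is itself a substantial theorem. By a reduction from gap disjointness, they also prove an $\Omega(n/(\sqrt\alpha\log n))$ bound for deterministic algorithms.

I know of no other proof of Theorem 1 and of no stronger randomized bound. For $k=3$ and constant $\alpha$, Fleming, Hopkins and Yoshida [FHY] prove an $\Omega(\log n)$ bound, which holds even with unbounded messages.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no communication complexity theorem, no information theory and no other outside result. The base graph does not depend on $\alpha$, and only one side of the cut holds any input.

The simplification comes from looking at *which* arcs are output. The reduction in [CD] extracts a single bit from the output, namely whether it is large, and so needs a hard decision problem. Here the output must contain many independently chosen arcs, so counting suffices.

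Section 3 is not needed for Theorem 1. It gives two by-products, the first of which appears to be new.

**Theorem 2.** *There is a constant $c>0$ such that, for $1\le\alpha\le cn/\log n$, every randomized $\alpha$-approximation algorithm takes*
$$\Omega\!\left(\frac{n}{\sqrt\alpha\,\log^{3/2}(2\alpha)\,\log n}\right)\text{ rounds if }k\ge5,
\qquad
\Omega\!\left(\frac{n}{\alpha\,\log^{2}(2\alpha)\,\log n}\right)\text{ rounds if }k\ge3 .$$

For constant $\alpha$, this raises the randomized bound from $\Omega(\sqrt n/\log n)$ to $\Omega(n/\log n)$. The second by-product is a self-contained proof of the deterministic bound.

**Theorem 3** ([CD, Theorem 2.8], with an explicit constant). *For $k\ge5$ and $1\le\alpha\le n/400$, every deterministic $\alpha$-approximation algorithm takes $\Omega(n/(\sqrt\alpha\log n))$ rounds.*

### Ideas used from elsewhere

From [CD] we keep the idea of a complete bipartite graph that lies on one side of a small cut and has detours of length five through the other side. Bounding the traffic across a cut is standard [PR].

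The task implicit in our proof is to name half of a universe while avoiding another player's set. Censor-Hillel, Kavitha, Paz and Yehudayoff [CKPY] introduced this task for pairwise spanners and analysed it with information theory. We use instead the classical counting argument for approximate membership [CFGMW].

The new step is to store the hidden set in the graph as a Bloom filter [B]. This makes the set compulsory while keeping both the cut and the optimum small.

## 2. Proof of Theorem 1

Put
$$m=\left\lfloor\sqrt{n/2}\right\rfloor-2,\qquad s=\left\lfloor \frac{n}{4\sqrt\alpha}\right\rfloor .$$
For $n\ge10^4$ we have $m^4\ge n^2/5$.

**Step 1: the graph.** Let $X$ and $Y$ be disjoint copies of $[m]^2$, and let $D$ be the set of all $m^4$ arcs from $X$ to $Y$. For $p\in\{1,2\}$ and $i\in[m]$, add four vertices $a^p_i,u^p_i,v^p_i,b^p_i$. Give the arc from $x=(x_1,x_2)$ to $y=(y_1,y_2)$ two *detours*, one for each coordinate $p$:
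$$x\;\to\;a^p_{x_p}\;\to\;u^p_{x_p}\;\to\;v^p_{y_p}\;\to\;b^p_{y_p}\;\to\;y. \tag{1}$$
Call $u^p_{x_p}\to v^p_{y_p}$ the $p$-th *middle arc* of $(x,y)$.

The graph is the union of $D$ and all the detours. It has $2m^2+8m\le n$ vertices. Pad it to exactly $n$ vertices by adding arcs from one vertex of $X$ to new leaves. The number of arcs outside $D$ is then
$$(6m^2+4m)+(n-2m^2-8m)\le 3n.$$
The only directed paths from $x\in X$ to $y\in Y$ are the arc $(x,y)$ and its two detours.

**Step 2: the random input.** Choose $e_1,\dots,e_s\in D$ independently and uniformly, and delete both middle arcs of each. The network remains connected.

Call an arc of $D$ *forced* if both of its middle arcs have been deleted. Every spanner contains all forced arcs, and in particular contains $e_1,\dots,e_s$. Conversely, the forced arcs together with the remaining arcs outside $D$ form a 5-spanner.

An arc of $D$ is determined by its two middle arcs, and at most $s$ middle arcs were deleted for each $p$. So at most $s^2$ arcs are forced, and
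$$\alpha\,\mathrm{OPT}\;\le\;\alpha(3n+s^2)\;\le\;\frac{3n^2}{100}+\frac{n^2}{16}\;<\;\frac{n^2}{10}\;\le\;\frac{|D|}{2}. \tag{2}$$
A correct output $H$ therefore satisfies the event
$$\mathcal E:\qquad e_1,\dots,e_s\in H\cap D\quad\text{and}\quad |H\cap D|\le |D|/2 .$$

**Step 3: the union bound.** Fix the random bits of a $T$-round algorithm. Call the vertices $u^p_i$ and $v^p_i$ *inner*, and all others *outer*. Only arcs between inner vertices were deleted, so the outer vertices have the same initial knowledge for every choice of $e_1,\dots,e_s$. Their outputs are thus determined by the messages they receive from inner vertices. These messages cross $4m$ arcs and total $4mBT$ bits.

Both ends of every arc of $D$ are outer. Hence $H\cap D$ always belongs to a fixed list of at most $2^{4mBT}$ sets. A fixed subset of $D$ of size at most $|D|/2$ contains all of $e_1,\dots,e_s$ with probability at most $2^{-s}$. Therefore
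$$\Pr[\mathcal E]\le 2^{\,4mBT-s}. \tag{3}$$

The bound still holds after averaging over the algorithm's random bits. An $\alpha$-approximation has $\Pr[\mathcal E]\ge 2/3$, so
$$T\;\ge\;\frac{s-1}{4mB}\;=\;\Omega\!\left(\frac{\sqrt n}{\sqrt\alpha\,\log n}\right).\qquad\blacksquare$$

**Remark (weaker guarantees).** Since $s\ge2\sqrt n$, inequality (3) gives the same asymptotic bound whenever $\Pr[\mathcal E]\ge2^{-\sqrt n}$. This also covers algorithms that always output a spanner but meet the size and time bounds only in expectation. By (2) and Markov's inequality, such an algorithm has $|H|\le n^2/10$ with probability at least $0.075$. Stopping it at 20 times its expected time bound loses at most $0.05$ of this probability.

## 3. Two by-products

Both proofs use the graph of Step 1, with other maps in place of the two coordinates. Take a set $W$ of size $N$ and surjections $h_1,\dots,h_t$ from $W$ onto a set of size $m$. Let $X$ and $Y$ be copies of $W$, and let $D=X\times Y$. Give each arc $(x,y)$ the $t$ detours (1), with $h_p(x)$ and $h_p(y)$ in place of $x_p$ and $y_p$.

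If $2N+4tm\le n$, we can pad to $n$ vertices as before. The number of arcs outside $D$ is then
$$(2tN+2tm+tm^2)+(n-2N-4tm)\le t(m^2+n). \tag{4}$$
An arc of $D$ is now *forced* if all $t$ of its middle arcs are deleted. As before, every spanner contains the forced arcs, and these form a 5-spanner together with the remaining arcs outside $D$.

### Proof of Theorem 2

**Parameters.** Let $t=\lceil\log\alpha\rceil+6$ and $r=\lceil20\sqrt{t\alpha}\rceil$. Since $t\le7\alpha$, we have $t\le r/2$. If $c$ is small enough, then $8r^2\le n$.

By Bertrand's postulate, there is a prime $m$ with $n/(8r)\le m\le n/(4r)$. Put $N=mr$. Then
$$t\le r\le m,\qquad n\le8m^2,\qquad 2N+4tm\le n .$$

Let $W=\mathbb Z_m\times\{0,\dots,r-1\}$ and $h_p(i,j)=i+pj \bmod m$, as in double hashing [KM]. Each $h_p$ is $r$-to-one. Suppose $(i,j)$ and $(i',j')$ agree under both $h_p$ and $h_q$, where $p\ne q$. Then $m$ divides $(p-q)(j-j')$, so $j=j'$ and hence $i=i'$. It follows that two distinct arcs of $D$ share at most one middle arc.

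**The optimum.** Choose $s=\lfloor m^2/2\rfloor$ arcs $e_1,\dots,e_s$ of $D$ independently and uniformly, and delete all their middle arcs.

If an arc $e$ is forced but was not chosen, there are distinct indices $i_1,\dots,i_t$ such that $e_{i_p}$ has the same $p$-th middle arc as $e$. For given indices this has probability $m^{-2t}$. So $e$ is forced with probability at most
$$s/N^2+(s/m^2)^t\le s/N^2+2^{-t}.$$
Using (4) and $n\le 8m^2$, we obtain
$$\mathbb E[\alpha\,\mathrm{OPT}]\le\alpha\left(10tm^2+2^{-t}N^2\right)\le\frac{N^2}{40}+\frac{N^2}{64}<\frac{|D|}{12}.$$
By Markov's inequality, $\alpha\,\mathrm{OPT}>|D|/2$ with probability at most $1/6$. Hence an $\alpha$-approximation has $\Pr[\mathcal E]\ge 2/3-1/6=1/2$.

**Stretch at least 5.** Step 3 applies unchanged, now with $2tm$ arcs between inner and outer vertices. It gives
$$T\ge\frac{s-1}{2tmB}=\Omega\!\left(\frac{n}{t^{3/2}\sqrt\alpha\,\log n}\right).$$

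**Stretch at least 3.** Before padding, contract every arc $a^p_i\to u^p_i$ and $v^p_i\to b^p_i$, and call the merged vertices inner. The detours now have length 3, and there are still at most $t(m^2+n)$ arcs outside $D$. So $\Pr[\mathcal E]\ge1/2$ as above. There are now $2tN$ arcs between inner and outer vertices, and Step 3 gives
$$T\ge\frac{s-1}{2tNB}=\Omega\!\left(\frac{n}{t^{2}\alpha\,\log n}\right).$$

Since $t=\Theta(\log(2\alpha))$, both bounds follow. $\blacksquare$

### Proof of Theorem 3

Let $r=\lceil9\sqrt\alpha\rceil$, $m=\lfloor n/(4r)\rfloor$ and $N=mr$. Since $4r^2\le400\alpha\le n$, we have $m\ge r\ge9$, $n\le8m^2$ and $2N+8m\le n$.

Take $t=2$ and $h_1=h_2=h$, where $h:W\to[m]$ is $r$-to-one. For $(i,j)\in[m]^2$, *block* $(i,j)$ consists of the $r^2$ arcs $(x,y)\in D$ with $h(x)=i$ and $h(y)=j$.

For $P,Q\subseteq[m]^2$, define $G(P,Q)$ by keeping $u^1_i\to v^1_j$ exactly when $(i,j)\in P$, and $u^2_i\to v^2_j$ exactly when $(i,j)\notin Q$. The forced arcs are those in the blocks indexed by $Q\setminus P$.

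In $G(P,P)$ no arc is forced. By (4), the output on this graph has at most $18\alpha m^2\le r^2m^2/4$ arcs. So the set $K(P)$ of indices of blocks wholly contained in the output has size at most $m^2/4$.

We now use the standard cut-and-paste argument [KN]. Call only the vertices $u^2_i$ and $v^2_i$ inner. Their initial knowledge depends only on $Q$, and that of the outer vertices depends only on $P$. The *transcript* of all messages crossing this cut, in both directions, has $4mBT$ bits.

Suppose $G(P,P)$ and $G(Q,Q)$ have the same transcript. By induction on rounds, $G(P,Q)$ has this transcript too, and its outer vertices behave exactly as in $G(P,P)$. Their output must contain every forced block, so
$$Q\subseteq P\cup K(P).$$

At least $2^{m^2-1}$ sets $P$ have $|P|\le m^2/2$. By the inclusion above, at most $2^{3m^2/4}$ of them share any one transcript. Hence $4mBT\ge m^2/4-1$, and
$$T=\Omega(m/B)=\Omega\!\left(\frac{n}{\sqrt\alpha\,\log n}\right).\qquad\blacksquare$$
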